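# Covert set cover by weight doubling: a short proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Sen and Muralidhara showed that in a hidden set system of size $N$ with optimum $k$, a cover of size $O(k\log N)$ can be found with $O(k\log^2N)$ queries, with high probability. We prove this with a two-step algorithm that has no parameters. The analysis consists of the inequality $(1+p)(1-p)\le 1$, the pigeonhole principle and Markov's inequality. The algorithm never returns a non-cover, and it uses only $O(k\log N)$ queries, which is optimal in general. It also gives an $O(\log|V|)$-competitive algorithm for network discovery.

## 1. Introduction

In the *covert set cover* problem, a family $\mathcal F$ of $m$ sets covers a ground set $X$ of $n\ge1$ elements. We know the names of the elements and sets, but not which elements lie in which sets. Querying an element reveals the sets that contain it. Querying a set reveals its elements.

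Let $k$ be the minimum size of a cover, which is unknown to the algorithm, and let $N=m+n$. We write $\log$ for $\log_2$.

**Theorem (Sen and Muralidhara [11, Theorem 5.3]).** *There is a randomized algorithm that, with high probability, finds a cover of size $O(k\log N)$ using $O(k\log^2N)$ queries.*

They deduce an $O(\log^2|V|)$-competitive algorithm for discovering a graph with vertex set $V$ by layered-graph queries. This improves the ratio $O(\sqrt{|V|\log|V|})$ of Beerliova et al. [1]. They ask whether $O(\log|V|)$ is possible.

### Previous arguments

**Simulating greedy.** The proof in [11] estimates set sizes by sampling, at logarithmically many scales. It needs Chernoff bounds, an argument for the dependence among sets chosen from one sample, a charging argument for the queries, and the analysis of approximate greedy. Related sampling algorithms appear in work on sublinear-time set cover [4, 8].

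**Solving the linear program and rounding.** Grigoriadis and Khachiyan [5] solve matrix games by coupling two multiplicative-weights processes, reading one row and one column per step. Koufogiannakis and Young [9, Section 2] give a short version for fractional covering. They multiply weights by $1+\varepsilon$ on one side and by $1-\varepsilon$ on the other, and show that the product of the two total weights is a supermartingale. A stopping threshold, optional stopping and weak duality then give a $(1-2\varepsilon)$-approximate primal–dual pair.

Although [9] does not discuss the covert problem, taking $\varepsilon$ constant, bounding the number of steps and rounding the fractional cover solves it with $O(k\log N)$ queries. This is the shortest earlier route I know to a polynomial-time algorithm.

**Learning or covering.** Gupta, Kehne and Levin [6] obtain expected cost $O(k\log mn)$ for online set cover in random order. They buy sets from a distribution that is updated multiplicatively on random uncovered elements, an approach that can also be implemented with covert queries. Their polynomial-time algorithm guesses the optimum and is analysed with a relative-entropy potential. They also give a short analysis of an exponential-time algorithm. Gupta, Molinaro and Russo [7] give a more modular proof, using a regret bound for stochastic mirror descent. Both papers also handle set costs.

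### What is new

The observation of this paper is that the coupling in [9] should be run at $\varepsilon=1$, where its approximation guarantee is vacuous. The element weights then become the indicator of the uncovered elements. The process builds an integral cover by itself and stops when the cover is complete. The classical weight-doubling count [2, 3, 10] turns the product potential directly into a tail bound on the number of rounds.

The resulting proof keeps only the one-step calculation of [9], which becomes an exact identity. It needs no linear program, rounding, stopping threshold or optional stopping. Unlike the other routes, it also needs no concentration inequality, greedy analysis, entropy, regret bound or guess of $k$.

The product potential is due to [5, 9], and the algorithm is a close relative of the unit-cost algorithm of [6]. As explained above, the $O(k\log N)$ query bound is implicit in earlier work, although I have not seen it stated for this problem. The contribution is the simplified algorithm and its proof.

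Section 2 is the entire proof of the theorem, and Section 3 gives the application to network discovery. The two appendices are optional complements.

## 2. The algorithm and the proof

> Start with $U=X$, and give every set $A\in\mathcal F$ weight $w(A)=1$. While $U\neq\emptyset$, perform the following round.
>
> 1. Independently draw an element $e\in U$ uniformly and a set $S\in\mathcal F$ with probability proportional to its weight. Query both.
> 2. Double the weight of every set that contains $e$. Add $S$ to the output and remove its elements from $U$.

The set $S$ need not contain $e$, and elements and sets may be drawn repeatedly. If the algorithm stops after $T$ rounds, it has made $2T$ queries and found a cover with at most $T$ sets.

**Theorem 1.** *For every integer $t\ge0$,*
$$\Pr[T>t]\le mn\,2^{-t/k}.$$

*Proof.* Let $W$ be the total weight of the sets. Let $\Phi_t$ be the value of $W\cdot|U|$ after $t$ rounds, with $\Phi_t=0$ once the algorithm has stopped.

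Condition on everything before some round, and let $p=\Pr[e\in S]$ in that round. Averaging over $S$ first shows that $p$ is the expected fraction of the weight that gets doubled. Averaging over $e$ first shows that $p$ is the expected fraction of $U$ that gets removed. The new total weight $W'$ depends only on $e$, and the new uncovered set $U'$ depends only on $S$. By independence,
$$\mathbb E\big[\,W'\,|U'|\,\big]=(1+p)W\cdot(1-p)|U|\le W\,|U|.$$
Hence $\mathbb E[\Phi_t]\le\Phi_0=mn$.

Every round doubles the weight of at least one of the $k$ sets of a fixed optimal cover. So if $T>t$, then after $t$ rounds some set has weight at least $2^{t/k}$ and $U$ is nonempty, which gives $\Phi_t\ge2^{t/k}$. Markov's inequality finishes the proof. ∎

For any $c>0$, take $t=\lceil(c+2)k\log N\rceil$ and use $mn\le N^2$. **With probability at least $1-N^{-c}$, the algorithm finds a cover of at most $t$ sets using at most $2t$ queries.** This proves the theorem of Sen and Muralidhara, with a factor $\log N$ fewer queries.

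The bounds also hold in expectation. Summing the tail bound in groups of $k$ terms gives
$$\mathbb E[T]\le\lceil k\log mn\rceil+\sum_{j\ge0}2^{-j/k}\le k(\log mn+3).\tag{1}$$
After $t$ rounds the weights are integers of at most $t+1$ bits. The running time is therefore polynomial, both in expectation and with high probability.

## 3. Network discovery

Let $G$ be an unknown connected undirected graph on a known vertex set $V$, with $|V|\ge2$. A *layered-graph query* at $v$ returns all edges on shortest paths from $v$, and hence all distances $d(v,\cdot)$. It *certifies* a pair $\{x,y\}$, as an edge or a non-edge, exactly when $d(v,x)\neq d(v,y)$.

The task is to certify every pair. Let $k$ be the least number of queries that does so when $G$ is known in advance.

**Corollary 2.** *There is a randomized algorithm that certifies every pair using at most $9k(\log|V|+1)$ queries in expectation. For every $c>0$, it uses at most $3\lceil(c+3)k\log|V|\rceil$ queries with probability at least $1-|V|^{-c}$.*

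*Proof.* We use the reduction of [11]. The elements are the pairs of distinct vertices, and the sets are
$$Q_v=\{\{x,y\}:d(v,x)\neq d(v,y)\},\qquad v\in V.$$
These sets cover all pairs, since $\{x,y\}\in Q_x$. The optimum is $k$ by definition.

A query at $v$ reveals $Q_v$ and certifies its pairs. Since distances are symmetric, queries at $x$ and $y$ reveal all $v$ with $\{x,y\}\in Q_v$. Thus a round of the algorithm costs at most three graph queries. Apply Theorem 1 and (1) with $mn\le|V|^3$. ∎

This strengthens [11, Theorem 6.1] and gives the ratio $O(\log|V|)$ asked for there.

## Appendix A. The query bound is optimal

**Proposition 3.** *Let $k,b$ be positive integers and let $q,\rho\ge1$. Suppose that, on every instance with $m=n=kb$ and optimum $k$, a randomized algorithm has probability at least $2/3$ of outputting a cover of at most $\rho k$ sets after at most $qk$ queries. Then*
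$$8^q(q+\rho)\ge 2b/27.$$

For example, suppose $k,\rho\le N^{1/3}$. Since $b=N/(2k)$ and $q+\rho\le2^{q+1}\rho$, we get $16^q\ge N^{1/3}/54$. So $\Omega(k\log N)$ queries are needed even for an $N^{1/3}$-approximation. This bound concerns general set systems, not network discovery.

*Proof.* View an instance as a $0/1$ matrix whose rows are elements and whose columns are sets. A *planted block* is the following random $b\times b$ matrix. Choose a row $x$ and a column $y$ independently and uniformly. Fill column $y$ with ones, the rest of row $x$ with zeros, and all other entries with independent fair bits. Column $y$ covers the block, and every cover contains it.

*One block.* Consider a decision tree that makes at most $r$ queries and outputs at most $s$ columns. We claim that it outputs $y$ with probability at most $2^r(r+s)/b$.

Say that a run *touches* $(x,y)$ if it queries row $x$, queries column $y$, or outputs column $y$. Fix $(x,y)$ and cut each touching run just before its first touch. The resulting transcripts partition the event of touching.

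Each such transcript reveals at most $r$ entries lying in row $x$ or column $y$, at most one per query. Its probability for the planted block is therefore at most $2^r$ times its probability for a matrix consisting entirely of independent fair bits. For the latter matrix, the run is independent of $(x,y)$, so it touches a random $(x,y)$ with probability at most $(r+s)/b$. Summing over transcripts and averaging over $(x,y)$ proves the claim.

*Many blocks.* Run the given algorithm on a block-diagonal matrix of $k$ independent planted blocks. The optimum is $k$. In a successful run, fewer than $k/3$ blocks receive more than $3q$ queries, and fewer than $k/3$ contain more than $3\rho$ output columns. So with probability at least $2/9$, a uniformly random block receives at most $3q$ queries and contains at most $3\rho$ output columns, including its planted column.

By averaging, we can fix the index of this block, the other blocks and the algorithm's coins so that the probability remains at least $2/9$. Abort with empty output if either limit would be exceeded. This gives a decision tree for one block with $r=3q$ and $s=3\rho$. The claim yields $2/9\le 8^q\cdot3(q+\rho)/b$. ∎

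## Appendix B. Very many sets

The theorem of [11] states the approximation ratio $O(\log N)$. The greedy algorithm underlying it has ratio $O(\log n)$, which is smaller when $m$ is superpolynomial in $n$. For completeness, we show that this ratio is also attainable with $O(k\log N)$ queries. The algorithm is that of [9] with $\varepsilon=1/2$, followed by greedy.

**Proposition 4.** *Let $0<\delta<1$ and $L=\lceil4\log(mn/\delta)\rceil$. With at most $2kL$ queries, one can find a cover of size at most $4k\ln n+1$ with probability at least $1-\delta$.*

*Proof.* Give all sets and all elements weight $1$, and let $W$ and $Z$ be the respective total weights. In each round, draw an element $e$ and a set $S$ independently, in proportion to their weights, and query both. Multiply the weights of the sets containing $e$ by $3/2$, and halve the weights of the elements of $S$. Stop when some set has had its weight multiplied $L$ times. By pigeonhole, this happens at a round $\tau\le kL$.

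As in Theorem 1, a round multiplies $WZ$ in conditional expectation by $(1+p/2)(1-p/2)\le1$. Freezing the weights from round $\tau$ to round $kL$ shows that the final weights satisfy $\mathbb E[WZ]\le mn$. So with probability at least $1-\delta$, we have $WZ\le mn/\delta\le2^{L/4}$.

Suppose this holds. Since $W\ge(3/2)^L\ge2^{L/2}$, we get $Z\le2^{-L/4}$. Hence every element lies in at least $L/4\ge\tau/(4k)$ of the $\tau$ drawn sets, counted with multiplicity. By averaging, for every $U\subseteq X$ some drawn set contains at least $|U|/(4k)$ elements of $U$.

Run the greedy algorithm on the drawn sets, which needs no further queries. After $j$ steps, at most $n\exp(-j/(4k))$ elements remain uncovered. This is less than $1$ once $j>4k\ln n$. ∎
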